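\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathscr C}
\newcommand{\DD}{\mathcal D}
\DeclareMathOperator{\dv}{div}

\keywords{Muskat problem, surface tension, self-similar solutions, global continuation, nonexistence}
\subjclass[2020]{35R35, 35Q35, 35C06, 47H11}

\begin{document}

\title{Large self-similar solutions of the three-dimensional Muskat problem with surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

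\begin{abstract}
We construct self-similar solutions of arbitrarily large slope for the three-dimensional one-phase Muskat problem with surface tension. For every nonzero cone $\Psi$ whose restriction to the unit circle lies in $H^2$, there is a connected branch of smooth self-similar graphs with initial data $a\Psi$, along which the maximal slope takes every value in $[0,\infty)$. For circular cones the branch begins with the small solutions of Wan and Yang. We also prove that their existence theorem cannot extend to all cone angles: for large $a$, no self-similar Lipschitz graph of finite energy, symmetric or not, emanates from $-a|x|$. Finally, in every dimension, every cone with small Lipschitz constant generates a smooth self-similar solution. The large-data proofs combine the dissipation of relative area, a degree argument for an implicit discretization of the scaling, and a slender-body limit.
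\end{abstract}

\maketitle

\section{Introduction}

Consider a viscous fluid that fills the region
\[
 \Omega_t=\{(x,y)\in\R^d\times\R:\ y<\eta(t,x)\}
\]
of a porous medium and is driven only by surface tension on its free boundary $\Sigma_t$. By Darcy's law the velocity is $-\mu^{-1}\nabla p$, and the pressure $p$ is harmonic. On $\Sigma_t$, with outward unit normal $n$,
\[
 p=\sigma\kappa(\eta),\qquad
 \partial_t\eta=-\frac1\mu\sqrt{1+|\nabla\eta|^2}\,\partial_np,\qquad
 \kappa(\eta):=-\dv\frac{\nabla\eta}{\sqrt{1+|\nabla\eta|^2}},
\]
where $\sigma,\mu>0$. We ask which conical interfaces are rounded off by a self-similar solution. Unless stated otherwise, we work in the physical case $d=2$.

\subsection{Formulation and the profile equation}

Let $\eta$ be Lipschitz and $f\in\dot H^{1/2}(\R^2)\subset L^4(\R^2)$. Denote by $\phi_f$ the harmonic extension of $f$ below the graph with $\nabla\phi_f\in L^2$. The Dirichlet--Neumann operator $G(\eta)f=\sqrt{1+|\nabla\eta|^2}\,\partial_n\phi_f$ is defined weakly as an element of $\dot H^{-1/2}$. As in \cite{Ng}, the problem becomes
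\begin{equation}\label{eq:muskat}
 \partial_t\eta=-\frac\sigma\mu G(\eta)\kappa(\eta).
\end{equation}
The function
\[
 \eta(t,x)=sU(x/s),\qquad s=(3\sigma t/\mu)^{1/3},
\]
solves \eqref{eq:muskat} for $t>0$ exactly when
\begin{equation}\label{eq:profile}
 LU+G(U)\kappa(U)=0,\qquad L:=1-x\cdot\nabla .
\end{equation}

\begin{definition}
An \emph{energy profile} is a Lipschitz function $U$ on $\R^2$ with $\kappa(U)\in\dot H^{1/2}$ that satisfies \eqref{eq:profile} in distributions. Its \emph{slope} is $\|\nabla U\|_{L^\infty}$, and its \emph{cone} is the initial trace $\Psi=\lim_{s\downarrow0}sU(\cdot/s)$.
\end{definition}

This is the energy graph formulation of \cite{WY}, with the constant $3\sigma/\mu$ scaled out. Lemma~\ref{lem:structure} shows that every energy profile is smooth and has a cone, and that $\|\eta(t)-\Psi\|_{L^\infty}=O(t^{1/3})$. Using polar coordinates, we introduce the space of cones
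\[
 \CC:=\{\Psi=r\psi(\theta):\ \psi\in H^2(\mathbb S^1)\},\qquad \|\Psi\|_\CC:=\|\psi\|_{H^2}.
\]
The linear evolution of a cone is $u_\Psi:=e^{-|D|^3/3}\Psi$.

\subsection{Related work and the main results}

The closest work is that of Wan and Yang \cite{WY}. For sufficiently small $|\varepsilon|$, they construct a self-similar solution of \eqref{eq:muskat} from the circular cone $\varepsilon|x|$ in $d=2$, and they compute its quadratic correction. Agrawal and Patel \cite{AP} had treated nearly flat corners in $d=1$, where wide-ranging numerical computations go back to Gat, Meerson and Vilenkin \cite{GMV}. Small self-similar solutions of the gravity-driven problem were found in \cite{GGNP,Na}.

For the Cauchy problem with surface tension we refer to \cite{Ng} and the references in \cite{WY}. In the two-phase setting, Chen, Hu and Nguyen treat small Lipschitz data for $d=1$ and equal viscosities \cite{CHN1}, and a logarithmically smoother class, which excludes cones, in general \cite{CHN2}. To our knowledge, all earlier existence theorems for self-similar solutions of \eqref{eq:muskat} require small slope. Our first result has no such restriction.

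\begin{theorem}[Branches of arbitrary slope]\label{t:branch}\leavevmode
\begin{enumerate}
\item[(i)] Let $0\ne\Psi\in\CC$. There is a connected set $\mathfrak B_\Psi\subset[0,\infty)\times W^{1,\infty}(\R^2)$, containing $(0,0)$, such that
\[
 \bigl\{\|\nabla(a\Psi+v)\|_{L^\infty}:\ (a,v)\in\mathfrak B_\Psi\bigr\}=[0,\infty).
\]
For each $(a,v)\in\mathfrak B_\Psi$, the function $U=a\Psi+v$ is a smooth energy profile with cone $a\Psi$, and it has every orthogonal symmetry of $\Psi$. Moreover $v\in H^1$, and $a>0$ unless $v=0$.
\item[(ii)] For each $M\ge1$ there is $\delta_M>0$ such that every $\Psi\in\CC$ with $\|\Psi\|_\CC<\delta_M$ is the cone of exactly one energy profile of slope at most $M$. This profile is $u_\Psi+w(\Psi)$, where $w$ is real analytic with values in $H^{5/2}$ and $\|w(\Psi)\|_{H^{5/2}}\le C\|\Psi\|_\CC^2$.
\end{enumerate}
\end{theorem}

One might hope that the theorem of \cite{WY} holds for every $\varepsilon\in\R$. This is false.

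\begin{theorem}[Nonexistence for steep cones]\label{t:steep}
There is $a_*<\infty$ such that, for $a\ge a_*$, no energy profile has cone $-a|x|$. In particular, along $\mathfrak B_{-|x|}$ the slope of the cone stays below $a_*$ while the slope of the profile is unbounded.
\end{theorem}

No symmetry and no quantitative bound on the profile are assumed here. For small slopes we can dispense with the regularity of the cone and with the restriction on the dimension.

\begin{theorem}[Small Lipschitz cones]\label{t:lip}
Let $d\ge1$ and $0<\gamma<1$. There are $\delta,C>0$ with the following property. If $\Psi:\R^d\to\R$ is positively homogeneous of degree one and $\|\nabla\Psi\|_{L^\infty}\le\delta$, then \eqref{eq:profile} has a smooth solution
\[
 U=u_\Psi+w,\qquad \|w\|_{C^{3,\gamma}(\R^d)}\le C\|\nabla\Psi\|_{L^\infty}^2 ,
\]
and $\|\eta(t)-\Psi\|_{L^\infty}=O(t^{1/3})$. Here $G(U)$ is defined through the bounded harmonic extension.
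\end{theorem}

\begin{remark}[Comparison with the small circular solutions]
The profiles of \cite{WY} are energy profiles of slope $O(|\varepsilon|)$. By Theorem~\ref{t:branch}(ii), for small $\varepsilon$ they coincide with ours and form the initial parts of $\mathfrak B_{|x|}$ and $\mathfrak B_{-|x|}$. Their second-order expansion is therefore the beginning of a convergent series. Theorem~\ref{t:lip} covers pyramids, and it supplies the extension to higher dimensions discussed in \cite{WY}. For $d=1$ it is a counterpart of \cite{AP} in graph coordinates.
\end{remark}

\begin{remark}[What remains open]
Our large-data results concern graphs. We do not prove that the branch $\mathfrak B_{-|x|}$ continues to overhanging interfaces. For the thin air cones $a|x|$, $a\gg1$, we do not decide existence. Theorem~\ref{t:branch} gives only an alternative: either every $a>0$ occurs, or profiles of unbounded slope occur for bounded $a$. The constant $a_*$ is not explicit.
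\end{remark}

\subsection{Main difficulties and strategy of the proof}

At large slope the equation is not a perturbation of the flat linear problem, and there is no comparison principle. We use instead that the flow dissipates area. The area $E$ of the interface, measured relative to the cone, is homogeneous under scaling. For a profile this gives
\[
 \int_\Omega|\nabla p|^2\le-2E,
\]
which yields an a priori bound once the slope is bounded.

We therefore truncate the equation at slope $M$ in a way that preserves this inequality. Replacing $L$ by a difference quotient of dilations turns each step into a convex minimization problem. Degree theory then gives a continuum of solutions that reaches every value of $a$. The slope is continuous along this continuum, so it attains the value $M$, and up to that point the truncation is inactive.

For Theorem~\ref{t:steep}, the isoperimetric inequality gives a version of the energy bound that is independent of the slope. It shows that a profile with cone $-|x|/\alpha$ is a slender body, with length scale $\alpha^{-1/3}$ and radius of order $\alpha^{2/3}$. In the limit $\alpha\to0$, the perimeter of the cross-sections obeys a differential inequality which prevents it from ever leaving zero.

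Several ingredients have precedents. Degree theory was used for large self-similar Navier--Stokes solutions by Jia and \v Sver\'ak \cite{JS} and by Korobkov and Tsai \cite{KT}. Carballeira, Castro-L\'opez, Garc\'ia-Ju\'arez, G\'omez-Serrano and Pasquariello \cite{CCGGP} combine a degree argument with a relative energy balance for capillary water waves of small slope. Implicit variational discretizations of interface flows appear in \cite{LS,Ot}. The decomposition $U=u_\Psi+w$ and the inverse formula \eqref{eq:inverse} come from \cite{WY}. Theorem~\ref{t:lip} is in the spirit of Koch and Lamm \cite{KL}.

Section~\ref{s:energy} contains the a priori estimates. Theorems~\ref{t:branch}, \ref{t:steep} and \ref{t:lip} are proved in Sections~\ref{s:branch}, \ref{s:steep} and \ref{s:lip}, respectively.

\section{Energy profiles and the truncated equation}\label{s:energy}

We write $\|\cdot\|_s$ for the norm of $\dot H^s(\R^2)$ and $\langle\cdot,\cdot\rangle$ for pairings that extend the $L^2$ product. Set
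\[
 \HH:=\dot H^{-1/2}\cap\dot H^1\subset H^1 .
\]
Test functions are dense in $\HH$ and in $\dot H^{\pm1/2}$, and $L^{4/3}\subset\dot H^{-1/2}$. For $\chi\in C_c^\infty$, multiplication by $\chi(\cdot/R)$ is bounded on $\dot H^{\pm1/2}$, with norm independent of $R$.

The dilations $S_\tau f(x):=e^{-\tau}f(e^\tau x)$ satisfy
\begin{equation}\label{eq:S}
 \|S_\tau f\|_{-1/2}=e^{-5\tau/2}\|f\|_{-1/2},\qquad f-S_\tau f=\int_0^\tau S_sLf\,ds .
\end{equation}
Letting $\tau\to\infty$, we obtain
\begin{equation}\label{eq:Linv}
 \|v\|_{-1/2}\le\tfrac25\|Lv\|_{-1/2}\qquad\text{if }v,Lv\in\dot H^{-1/2}.
\end{equation}

\subsection{The Dirichlet--Neumann operator with measurable coefficients}

For a bounded measurable vector field $W=W(x)$, put
\[
 \mathsf A_W:=\begin{pmatrix}I&-W\\-W^T&1+|W|^2\end{pmatrix},
 \qquad\text{so that}\quad \mathsf A_W\xi\cdot\xi=|\xi'-W\xi_3|^2+\xi_3^2 .
\]
Let $G_W$ be the Dirichlet--Neumann operator of $\dv(\mathsf A_W\nabla\,\cdot)$ in the lower half-space. The shear $(x,y)\mapsto(x,y+U(x))$ shows that $G(U)=G_{\nabla U}$. Also $G_0=|D|$.

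\begin{lemma}[The inverse operator]\label{lem:DN}
The operator $G_W:\dot H^{1/2}\to\dot H^{-1/2}$ has a symmetric inverse $N_W$, and both are real analytic functions of $W\in L^\infty$. If $|W|\le M$, then
\[
 \|N_Wg\|_{1/2}\le C_M\|g\|_{-1/2},\qquad \langle N_Wg,g\rangle\ge c_M\|g\|_{-1/2}^2 .
\]
If $|W_n|\le M$, $W_n\to W$ almost everywhere, and $g_n\rightharpoonup g$ in $\dot H^{-1/2}$, then $N_{W_n}g_n\rightharpoonup N_Wg$ in $\dot H^{1/2}$.
\end{lemma}

\begin{proof}
The function $N_Wg$ is the trace of the solution $\phi_W\in\dot H^1(\R^3_-)$ of
\[
 \int\mathsf A_W\nabla\phi_W\cdot\nabla\psi=\langle g,\psi|_{y=0}\rangle\qquad\text{for all }\psi\in\dot H^1(\R^3_-).
\]
The bounds follow from the Lax--Milgram lemma, since $\dot H^{1/2}$ is the trace space of $\dot H^1$. Analyticity holds because the form is polynomial in $W$ and inversion is analytic. For fixed $g$, dominated convergence gives
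\[
 \|\nabla(\phi_{W_n}-\phi_W)\|_{L^2}\le C_M\|(\mathsf A_{W_n}-\mathsf A_W)\nabla\phi_W\|_{L^2}\to0 .
\]
So $N_{W_n}\to N_W$ strongly, and the last assertion follows by symmetry.
\end{proof}

\subsection{Truncation and the relative area}

Fix $M\ge1$. Choose a smooth $\beta:[0,\infty)\to[0,1]$ that vanishes on $[0,M]$ and equals $1$ on $[M+1,\infty)$. Define
\[
 F(\xi):=\sqrt{1+|\xi|^2}+\int_0^{|\xi|}\!\!\int_0^s\beta(s')\,ds'ds,\qquad \kappa_M(U):=-\dv\bigl(\nabla F(\nabla U)\bigr).
\]
Then $c_MI\le D^2F\le C_MI$, and $\kappa_M(U)=\kappa(U)$ when $|\nabla U|\le M$.

Suppose that $U\in H^1(B_2(x_0))$ and $\kappa_M(U)=f\in L^4(B_2(x_0))$. Difference quotients show that $U\in H^2_{\rm loc}$ and that $-\dv(D^2F(\nabla U)\nabla\partial_jU)=\partial_jf$. Since $4>d$, the De Giorgi--Nash estimate \cite[Theorem 8.24]{GT} gives $\gamma=\gamma(M)\in(0,\frac12)$ such that
\begin{equation}\label{eq:DGN}
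 \|\nabla U\|_{C^\gamma(B_1(x_0))}\le C_M\bigl(\|\nabla U\|_{L^2(B_2(x_0))}+\|f\|_{L^4(B_2(x_0))}\bigr).
\end{equation}

\begin{lemma}[Relative area]\label{lem:E}
If $\Psi\in\CC$, then $\|\kappa_M(\Psi)\|_{\HH^*}\le C_M\|\Psi\|_\CC$. The functional
\[
 E_\Psi(v):=\int\bigl[F(\nabla\Psi+\nabla v)-F(\nabla\Psi)-\nabla F(\nabla\Psi)\cdot\nabla v\bigr]dx+\langle\kappa_M(\Psi),v\rangle
\]
is convex and $C^1$ on $\HH$, with $E_\Psi'(v)=\kappa_M(\Psi+v)$. Furthermore,
\begin{equation}\label{eq:E}
 E_\Psi(S_\tau v)=e^{-2\tau}E_\Psi(v),\qquad
 E_\Psi(v)\ge c_M\|v\|_1^2-C_M\|\Psi\|_\CC\|v\|_\HH .
\end{equation}
\end{lemma}

\begin{proof}
We have $\Psi\in W^{2,1}_{\rm loc}$ and
\[
 \kappa_M(\Psi)=-D^2F(\nabla\Psi):D^2\Psi=k(\theta)/r,\qquad \|k\|_{L^2(\mathbb S^1)}\le C_M\|\Psi\|_\CC .
\]
The Fourier transform of $e^{im\theta}/r$ is $2\pi(-i)^{|m|}e^{im\theta}/r$. Hence
\begin{equation}\label{eq:FT}
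 \widehat{k/r}(\xi)=|\xi|^{-1}\tilde k(\xi/|\xi|),\qquad \|\tilde k\|_{L^2(\mathbb S^1)}=2\pi\|k\|_{L^2(\mathbb S^1)} .
\end{equation}
The part of this function with $|\xi|\le1$ corresponds to an element of $\dot H^{1/2}$, and the rest to an element of $\dot H^{-1}$. This proves the first bound. The scaling law holds because $\nabla\Psi$ and $\kappa_M(\Psi)$ are homogeneous of degrees $0$ and $-1$. The other assertions follow from the bounds on $D^2F$.
\end{proof}

The next lemma shows that $\HH$ is the right space for $U-\Psi$.

\begin{lemma}[Structure of energy profiles]\label{lem:structure}
Every energy profile $U$ is smooth, and the harmonic extension of $\kappa(U)$ is smooth up to the boundary. The cone $\Psi$ exists and is homogeneous of degree one. It satisfies $\|\nabla\Psi\|_{L^\infty}\le\|\nabla U\|_{L^\infty}$, and $v:=U-\Psi\in\dot H^{-1/2}\cap L^\infty$. If $\Psi\in\CC$, then $v\in\HH$.
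\end{lemma}

\begin{proof}
Take $M$ larger than the slope. By \eqref{eq:DGN}, $U\in C^{1,\gamma}_{\rm loc}$. Suppose that $U\in C^{j,\gamma}_{\rm loc}$ for some $j\ge1$. The flattened extension of $\kappa(U)$ solves a conormal problem whose coefficients $\mathsf A_{\nabla U}$ and datum $-LU$ lie in $C^{j-1,\gamma}_{\rm loc}$. By Schauder theory it is $C^{j,\gamma}_{\rm loc}$ up to the boundary. Thus $\kappa(U)\in C^{j,\gamma}_{\rm loc}$, and so $U\in C^{j+2,\gamma}_{\rm loc}$. Induction gives smoothness.

Since $LU=-G(U)\kappa(U)\in\dot H^{-1/2}$, \eqref{eq:S} shows that $S_\tau U\to\Psi:=U-v$ in distributions, where
\[
 v=\int_0^\infty S_sLU\,ds\in\dot H^{-1/2}.
\]
The limit is invariant under all $S_\tau$ and inherits the Lipschitz bound of $U$. The function $v$ is Lipschitz and has bounded mollifications, so it is bounded. Consequently $\|S_\tau U-\Psi\|_{L^\infty}=e^{-\tau}\|v\|_{L^\infty}$.

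Now let $\Psi\in\CC$, and let $\chi_R=\chi(\cdot/R)$ be a standard cutoff. Testing $\kappa_M(U)-\kappa_M(\Psi)\in\HH^*$ against $\chi_R^2v$ gives
\[
 c_M\|\chi_R\nabla v\|_{L^2}^2\le C\|\chi_R\nabla v\|_{L^2}\|v\nabla\chi_R\|_{L^2}+C\|\chi_R^2v\|_{\HH}.
\]
Both $\|v\nabla\chi_R\|_{L^2}$ and $\|\chi_R^2v\|_{-1/2}$ are bounded in $R$. The right side is therefore at most $C(1+\|\chi_R\nabla v\|_{L^2})$. Letting $R\to\infty$ gives $\nabla v\in L^2$.
\end{proof}

\subsection{A priori bounds and compactness}

Let $\Pi$ be the nearest-point projection onto $\{|\xi|\le M\}$. We call $(\Psi,v)\in\CC\times\HH$ an \emph{$M$-solution} if $Lv\in\dot H^{-1/2}$ and
\begin{equation}\label{eq:trunc}
 \kappa_M(U)+N_{\Pi(\nabla U)}Lv=0,\qquad U=\Psi+v .
\end{equation}
Note that $L\Psi=0$. By Lemma~\ref{lem:structure}, the $M$-solutions with $|\nabla U|\le M$ are precisely the energy profiles of slope at most $M$ with cone in $\CC$.

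\begin{proposition}[Energy estimate]\label{prop:apriori}
Every $M$-solution satisfies
\begin{gather}
 \langle N_{\Pi(\nabla U)}Lv,Lv\rangle\le-2E_\Psi(v),\label{eq:diss}\\
 \|v\|_\HH+\|Lv\|_{-1/2}+\|\kappa_M(U)\|_{1/2}+\|\nabla U\|_{C^\gamma(\R^2)}\le C_M\|\Psi\|_\CC .\label{eq:apriori}
\end{gather}
\end{proposition}

\begin{proof}
Write $g=Lv$ and $N=N_{\Pi(\nabla U)}$, so that $E_\Psi'(v)=-Ng$. Convexity, \eqref{eq:S} and \eqref{eq:E} give
\[
 (e^{-2\tau}-1)E_\Psi(v)\ge\langle Ng,v-S_\tau v\rangle=\int_0^\tau\langle Ng,S_sg\rangle\,ds .
\]
Dividing by $\tau$ and letting $\tau\downarrow0$ proves \eqref{eq:diss}. By Lemma~\ref{lem:DN} and \eqref{eq:E},
\begin{equation}\label{eq:close}
 \|g\|_{-1/2}^2+\|v\|_1^2\le C_M\|\Psi\|_\CC\|v\|_\HH .
\end{equation}
Together with \eqref{eq:Linv}, this bounds the first two terms in \eqref{eq:apriori}. The third is bounded by \eqref{eq:trunc}, and the fourth by \eqref{eq:DGN}.
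\end{proof}

The dilation term prevents the slope from escaping to spatial infinity.

\begin{lemma}[Convergence of slopes]\label{lem:tight}
Let $(a_n\Psi,v_n)$ and $(a\Psi,v)$ be $M$-solutions with $a_n\to a$ and $v_n\rightharpoonup v$ in $\HH$. Then $v_n\to v$ in $W^{1,\infty}(\R^2)$.
\end{lemma}

\begin{proof}
By \eqref{eq:apriori}, the convergence holds in $W^{1,\infty}$ on bounded sets. Since $\nabla\Psi\in C^{1/2}(\{|x|\ge1\})$, the sequence $v_n$ is also bounded in $C^{1,\gamma}(\{|x|\ge1\})$.

Let $|x_n|\to\infty$. Along a subsequence, $x_n/|x_n|\to e$, and $w_n:=v_n(\cdot+x_n)$ converges in $C^1_{\rm loc}$ to some $w\in L^2$. The right side of
\[
 x_n\cdot\nabla w_n=w_n-x\cdot\nabla w_n-(Lv_n)(\cdot+x_n)
\]
is bounded in the sense of distributions. Dividing by $|x_n|$, we find $e\cdot\nabla w=0$. As $w\in L^2$, it follows that $w=0$. Hence $|v_n(x_n)|+|\nabla v_n(x_n)|\to0$. The same argument applies to $v$, and the lemma follows.
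\end{proof}

\section{Construction of the global branch}\label{s:branch}

We use three classical topological facts; see \cite{LeS} for the first and \cite[Chapters IV and V]{Nad} for the others. A continuum is a nonempty compact connected metric space.
\begin{enumerate}
\item[(T1)] Let $Y$ be a Banach space. Suppose that $\mathcal T:[0,\bar a]\times Y\to Y$ is continuous and compact, with bounded fixed-point set, and that $I-\mathcal T(0,\cdot)$ has nonzero degree on large balls. Then the fixed-point set contains a continuum meeting both $\{0\}\times Y$ and $\{\bar a\}\times Y$.
\item[(T2)] The subcontinua of a compact metric space form a compact set for the Hausdorff distance.
\item[(T3)] Each component of a nonempty proper closed subset of a continuum meets the boundary of that subset.
\end{enumerate}

\subsection{Solving the truncated equation}

\begin{proposition}[A continuum of $M$-solutions]\label{prop:cont}
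Let $\Psi\in\CC$ and $\bar a>0$. There is a continuum $\Gamma\subset[0,\bar a]\times W^{1,\infty}$ that contains $(0,0)$ and a point with $a=\bar a$. For every $(a,v)\in\Gamma$, the pair $(a\Psi,v)$ is an $M$-solution and $v$ has the orthogonal symmetries of $\Psi$.
\end{proposition}

\begin{proof}
\emph{Step 1: the discrete problem.} For $0<h\le1$, let $Y_h:=H^1_0(B_{1/h})\subset\HH$. Note that $S_hY_h\subset Y_h$. Let $\varrho_h$ be a radial mollifier at scale $h$. Given $a\in[0,\bar a]$ and $v\in Y_h$, set
\[
 W:=\Pi(a\nabla\Psi+\varrho_h*\nabla v),\qquad
 \mathcal J(w):=E_{a\Psi}(w)+\frac1{2h}\bigl\langle N_W(w-S_hv),w-S_hv\bigr\rangle .
\]
The functional $\mathcal J$ is strongly convex on $Y_h$, uniformly in $(a,v)$. Let $\mathcal T(a,v)$ be its unique minimizer.

Suppose that $a_n\to a$ and $v_n\rightharpoonup v$ in $Y_h$. Then $v_n\to v$ in $L^2\cap\dot H^{-1/2}$, and $W_n\to W$ uniformly. Hence $\mathcal J_n'(w)\to\mathcal J'(w)$ in $Y_h^*$ for each fixed $w$. Taking $w=\mathcal T(a,v)$ and $w_n=\mathcal T(a_n,v_n)$, we get
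\[
 c_M\|w_n-w\|_1^2\le\langle\mathcal J_n'(w_n)-\mathcal J_n'(w),w_n-w\rangle
 =\langle\mathcal J'(w)-\mathcal J_n'(w),w_n-w\rangle .
\]
So $w_n\to w$, and $\mathcal T$ is continuous and compact. By uniqueness of the minimizer, $\mathcal T(a,\cdot)$ preserves the closed subspace of functions having the symmetries of $\Psi$. We restrict it to this subspace.

\emph{Step 2: uniform bounds and degree.} Let $v=\mathcal T(a,v)$ and $g:=(v-S_hv)/h$. The inequality $\mathcal J(v)\le\mathcal J(S_hv)$ and \eqref{eq:E} give
\[
 \tfrac h2\langle N_Wg,g\rangle\le-(1-e^{-2h})E_{a\Psi}(v).
\]
Thus $E_{a\Psi}(v)\le0$ and $\langle N_Wg,g\rangle\le-4E_{a\Psi}(v)$. By \eqref{eq:S},
\[
 (1-e^{-5h/2})\|v\|_{-1/2}\le h\|g\|_{-1/2}.
\]
Arguing as for \eqref{eq:close}, we conclude that
\begin{equation}\label{eq:discrete}
 \|v\|_\HH+\|g\|_{-1/2}\le C_M\,a\|\Psi\|_\CC,\qquad\text{uniformly in }h.
\end{equation}

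Next let $a=0$, and suppose that $v=\lambda w$ with $w=\mathcal T(0,v)$ and $0\le\lambda\le1$. The functional $E_0$ is convex, nonnegative, and vanishes only at $0$. Since
\[
 E_0(w)\le E_0(S_hv)=e^{-2h}E_0(\lambda w)\le e^{-2h}E_0(w),
\]
we have $v=w=0$. The degree of $I-\mathcal T(0,\cdot)$ is therefore $1$. By (T1) and \eqref{eq:discrete}, there is a continuum $\Gamma_h$ of fixed points joining $(0,0)$ to $\{a=\bar a\}$.

\emph{Step 3: the limit $h\to0$.} All the sets $\Gamma_h$ lie in the product of $[0,\bar a]$ with a fixed closed ball of $\HH$. This product is compact and metrizable for the weak topology. By (T2), some sequence $\Gamma_{h_n}$ with $h_n\to0$ converges to a continuum $\Gamma$ in that topology. It joins $(0,0)$ to $\{a=\bar a\}$.

Let $(a,v)\in\Gamma$, and choose $(a_n,v_n)\in\Gamma_{h_n}$ converging weakly to it. With $U_n=a_n\Psi+v_n$, the Euler--Lagrange equation is
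\begin{equation}\label{eq:EL}
 \kappa_M(U_n)+N_{W_n}g_n=0\qquad\text{in }B_{1/h_n}.
\end{equation}
By \eqref{eq:discrete}, $N_{W_n}g_n$ is bounded in $L^4$. So \eqref{eq:DGN} implies that $U_n\to U:=a\Psi+v$ in $C^1_{\rm loc}$. In particular, $W_n\to\Pi(\nabla U)$ at every $x\ne0$.

Moving the difference quotient onto a test function shows that $g_n\to Lv$ in distributions. By \eqref{eq:discrete}, this convergence also holds weakly in $\dot H^{-1/2}$. Lemma~\ref{lem:DN} now lets us pass to the limit in \eqref{eq:EL} and obtain \eqref{eq:trunc}. Finally, Lemma~\ref{lem:tight} shows that $\Gamma$ is also a continuum in $\R\times W^{1,\infty}$.
\end{proof}

\subsection{The branch near the flat interface}

We recall two formulas from \cite[Section 2]{WY}, in a form valid for all $d$. Let $\mathcal L:=|D|^3+L$. The kernel of $e^{-|D|^3/3}$ and all its derivatives are $O((1+|x|)^{-d-3})$. For a Lipschitz cone $\Psi$, it follows that
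\begin{equation}\label{eq:uPsi}
 \|u_\Psi-\Psi\|_{L^\infty}+\|\nabla u_\Psi\|_{C^3}\le C\|\nabla\Psi\|_{L^\infty},\qquad \mathcal Lu_\Psi=0 .
\end{equation}
The identity is obtained by differentiating $e^{-t|D|^3/3}\Psi=t^{1/3}u_\Psi(t^{-1/3}\cdot)$ at $t=1$. For bounded $f$, set
\begin{equation}\label{eq:inverse}
 \mathcal L^{-1}f:=\int_0^1f_t\,dt,\qquad f_t:=e^{-(1-t^3)|D|^3/3}\bigl[f(\cdot/t)\bigr].
\end{equation}
Since $\mathcal Lf_t=\partial_t(tf_t)$, we have $\mathcal L\mathcal L^{-1}f=f$ in distributions.

We return to $d=2$ and define, with its natural norm,
\[
 \mathcal X:=\{w\in\dot H^{-1/2}\cap\dot H^{5/2}:\ Lw\in\dot H^{-1/2}\}\subset H^{5/2}.
\]

\begin{lemma}[Linear isomorphism]\label{lem:iso}
The operator $\mathcal L:\mathcal X\to\dot H^{-1/2}$ is an isomorphism.
\end{lemma}

\begin{proof}
If $\hat f\in C_c^\infty(\R^2\setminus\{0\})$, then $w=\mathcal L^{-1}f$ is a Schwartz function. The identity $\|S_\tau w\|_1=e^{-\tau}\|w\|_1$ gives $(Lw,w)_{\dot H^1}=\|w\|_1^2$. Hence
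\[
 \|f\|_{-1/2}^2=\|Lw\|_{-1/2}^2+\|w\|_{5/2}^2+2\|w\|_1^2 .
\]
By \eqref{eq:Linv} and density, $\mathcal L$ has a bounded right inverse. If $\mathcal Lw=0$, integration along rays gives $\hat w=|\xi|^{-3}e^{-|\xi|^3/3}b(\xi/|\xi|)$. This corresponds to an element of $\dot H^{-1/2}$ only if $b=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:branch}]
(i) For $M\ge1$, take $\bar a=2M/\|\nabla\Psi\|_{L^\infty}$ in Proposition~\ref{prop:cont}. The function $\mathfrak s(a,v):=\|\nabla(a\Psi+v)\|_{L^\infty}$ is continuous on $\Gamma$ and vanishes at $(0,0)$. Since $v$ is bounded, $S_\tau(a\Psi+v)\to a\Psi$, and so $\mathfrak s(a,v)\ge a\|\nabla\Psi\|_{L^\infty}$. Thus $\mathfrak s\ge2M$ at a point of $\Gamma$.

Let $\mathfrak B^M$ be the component of $\Gamma\cap\{\mathfrak s\le M\}$ containing $(0,0)$. By (T3) it meets $\{\mathfrak s=M\}$, so $\mathfrak s(\mathfrak B^M)=[0,M]$. All its elements give energy profiles. The set $\mathfrak B_\Psi:=\bigcup_{M\in\mathbb N}\mathfrak B^M$ is connected, because each $\mathfrak B^M$ contains $(0,0)$. Its remaining properties follow from Lemma~\ref{lem:structure} and \eqref{eq:apriori}.

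(ii) Let $\mathfrak A:=\{b\in L^\infty:\nabla b\in\dot H^{1/2}\}$. By the standard tame estimate
\[
 \|bc\|_{3/2}\le C\bigl(\|b\|_{L^\infty}\|c\|_{3/2}+\|c\|_{L^\infty}\|b\|_{3/2}\bigr),
\]
$\mathfrak A$ is a Banach algebra, and it contains $H^{3/2}$ as an ideal. Applying \eqref{eq:FT} to $\Delta\Psi$, and using \eqref{eq:uPsi}, we find
\begin{equation}\label{eq:uPsi2}
 \|u_\Psi-\Psi\|_\HH+\|\nabla u_\Psi\|_{\mathfrak A}+\|Lu_\Psi\|_{-1/2}\le C\|\Psi\|_\CC .
\end{equation}
The map $T(\xi)=\xi(1+|\xi|^2)^{-1/2}$ is given by a power series near $0$. So $\kappa(U)=-\dv T(\nabla U)\in\dot H^{1/2}$ is an analytic function of small $\nabla U\in\mathfrak A$. By Lemma~\ref{lem:DN}, the map
\[
 (\Psi,w)\longmapsto LU+G(U)\kappa(U),\qquad U=u_\Psi+w,
\]
is analytic from a neighborhood of $0$ in $\CC\times\mathcal X$ to $\dot H^{-1/2}$. Its derivative at $0$ is $(\Psi,w)\mapsto\mathcal Lw$. Lemma~\ref{lem:iso} and the implicit function theorem give an analytic solution $w(\Psi)=O(\|\Psi\|_\CC^2)$, which is unique in a neighborhood of $0$ in $\mathcal X$. The function $u_\Psi+w(\Psi)$ is an energy profile with cone $\Psi$ and slope $O(\|\Psi\|_\CC)$.

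Now let $U=u_\Psi+w$ be any energy profile with cone $\Psi$ and slope at most $M$. It suffices to prove that $\|w\|_{\mathcal X}\le C_M\|\Psi\|_\CC$ when $\|\Psi\|_\CC$ is small. By \eqref{eq:apriori} and \eqref{eq:uPsi2}, this bound holds for $\|w\|_\HH$ and $\|Lw\|_{-1/2}$. It also holds for the $H^{-1}$ and $\dot H^{1/2}$ norms, and hence for the $H^{1/2}$ norm, of
\[
 f:=\mathcal K(\Psi,w),\qquad\text{where}\quad \mathcal K(\Psi,w):=w+\kappa(u_\Psi+w)-\kappa(u_\Psi).
\]
As $H^{3/2}$ is an ideal of $\mathfrak A$, the map $\mathcal K$ is analytic near $0$ from $\CC\times H^{5/2}$ to $H^{1/2}$. It satisfies $\mathcal K(\Psi,0)=0$ and $\partial_w\mathcal K(0,0)=1-\Delta$. Hence there is $w'$ with $\mathcal K(\Psi,w')=f$ and $\|w'\|_{H^{5/2}}\le C_M\|\Psi\|_\CC$. Test the difference of the two equations against $w-w'\in H^1$. The monotonicity of $T$ gives $w=w'$, which proves the required bound.
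\end{proof}

\section{Steep cones and the slender-body obstruction}\label{s:steep}

In this section $0<\alpha\le1$, and $U$ is an energy profile with cone $-|x|/\alpha$. The constants $C$ are absolute, and subscripts indicate any further dependence. We reflect the vertical variable and write
\[
 X=(x,z),\qquad u:=-U,\qquad u_0:=|x|/\alpha,\qquad \Omega=\{z>u(x)\},\qquad \Sigma=\partial\Omega .
\]
By Lemma~\ref{lem:structure}, $v:=u-u_0\in\HH\cap L^\infty$. In particular, $\Omega\cap\{z<Z\}$ is bounded for every $Z$.

Let $p$ be the harmonic extension of $\kappa(U)$, and put $\DD:=\|\nabla p\|_{L^2(\Omega)}$. On $\Sigma$ we have $p=\dv_\Sigma n$ and $\partial_np=-X\cdot n$. Green's formula and the first variation of area give
\begin{align}
 \int_\Omega\nabla p\cdot\nabla\psi&=-\int_\Omega(3\psi+X\cdot\nabla\psi),\label{eq:I}\\
 \int_\Sigma\dv_\Sigma Y&=\int_\Omega Y\cdot\nabla p\qquad\text{if }\dv Y=0.\label{eq:II}
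\end{align}
Here $\psi$ is Lipschitz, $Y$ is smooth, and both have bounded support in $\overline\Omega$.

Define the cross-sections and their area, volume, perimeter and flux by
\begin{gather*}
 \omega_z:=\{u<z\},\qquad A(z):=|\omega_z|,\qquad V(z):=\int_{-\infty}^zA,\\
 \ell(z):=\operatorname{length}\{u=z\},\qquad J(z):=\int_{\omega_z}\partial_zp\,dx .
\end{gather*}
Because $\Sigma$ is a graph, the sets $\omega_z$ increase with $z$. The isoperimetric inequality gives $\ell\ge2\sqrt{\pi A}$. Taking $\psi=\psi(z)$ in \eqref{eq:I}, we obtain
\begin{equation}\label{eq:J}
 J=3V-zA\quad\text{almost everywhere.}
\end{equation}

\subsection{Estimates independent of the slope}

\begin{lemma}[Comparison of cross-sections]\label{lem:cross}
For every $\lambda>0$,
\[
 \int_\lambda^\infty\bigl|\sqrt{A(z)}-\sqrt\pi\,\alpha z\bigr|\,dz\le C\DD\lambda^{-1/2}.
\]
\end{lemma}

\begin{proof}
Set $j:=|J|/\sqrt A$, with $j=0$ where $A=0$. By the Cauchy--Schwarz inequality, $\|j\|_{L^2(\R)}\le\DD$. For $z>0$, let $q:=(3V/z^3)^{1/2}$. Since $v$ is bounded, $q(z)\to q_\infty:=\sqrt\pi\,\alpha$ as $z\to\infty$. By \eqref{eq:J}, we have $J=z(z^2q^2-A)$ and $(q^2)'=-3J/z^4$. Therefore
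\begin{equation}\label{eq:q}
 |\sqrt A-zq|\le j/z,\qquad |(q^2)'|\le3qjz^{-3}+3j^2z^{-5}.
\end{equation}
Fix $z>0$, and put $\epsilon:=\DD z^{-5/2}$ and $q^*:=\sup_{s\ge z}q(s)<\infty$. Integrating the second inequality gives
\[
 |q(s)^2-q_\infty^2|\le C(q^*\epsilon+\epsilon^2)\qquad\text{for }s\ge z .
\]
It follows that $q^*\le C(q_\infty+\epsilon)$, and hence that $|q(z)^2-q_\infty^2|\le C(q_\infty\epsilon+\epsilon^2)$. Considering the cases $\epsilon\le q_\infty$ and $\epsilon>q_\infty$ separately, we get $|q(z)-q_\infty|\le C\epsilon$. By \eqref{eq:q},
\[
 |\sqrt A-q_\infty z|\le j/z+C\DD z^{-3/2}.
\]
Integration over $(\lambda,\infty)$ finishes the proof.
\end{proof}

From now on, $\Lambda:=\alpha^{-1/3}$.

\begin{lemma}[Slenderness]\label{lem:slender}
For every $k\ge1$,
\[
 \DD^2\le C\Lambda^{-1},\qquad \int_{-\infty}^{k\Lambda}\ell\,dz\le Ck^2\Lambda^{-1},\qquad A(k\Lambda)\le C_k\Lambda^{-4}.
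\]
\end{lemma}

\begin{proof}
Choose $M$ larger than the slope of $U$, so that $F(\xi)=\sqrt{1+|\xi|^2}$ on the range of $\nabla u$ and $\nabla u_0$. Since $F$ is even, \eqref{eq:diss} says that $\DD^2\le-2E$, where $E:=E_{u_0}(v)$.

Let $\vartheta:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_Z:=\vartheta(u_0/Z)$. As $Z\to\infty$, we have $\chi_Zv\to v$ in $\HH$. Since $v\in L^2\cap L^\infty$ and $\nabla u$ is bounded, we also have
\begin{equation}\label{eq:cut}
 \int|v||\nabla\chi_Z|+\int|\vartheta(u/Z)-\chi_Z|\,|\nabla u|\le C_{U}\|v\|_{L^2(\{u_0>Z/2\})}\longrightarrow0 .
\end{equation}
Integrating by parts in $\langle\kappa(u_0),\chi_Zv\rangle$, we conclude that
\[
 E=\lim_{Z\to\infty}\int\chi_Z\bigl(F(\nabla u)-F(\nabla u_0)\bigr)dx .
\]
Let $c_\alpha:=(1+\alpha^2)^{-1/2}\in[2^{-1/2},1]$. Then $\sqrt{1+|\xi|^2}\ge c_\alpha(|\xi|+\alpha)$, with equality when $|\xi|=1/\alpha$. Thus
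\[
 F(\nabla u)-F(\nabla u_0)\ge c_\alpha(|\nabla u|-|\nabla u_0|).
\]
By \eqref{eq:cut} and the coarea formula,
\[
 E\ge c_\alpha\limsup_{Z\to\infty}\int\vartheta(z/Z)\bigl(\ell(z)-2\pi\alpha z_+\bigr)dz .
\]
For $z>\lambda$ we use $\ell\ge2\sqrt{\pi A}$ and Lemma~\ref{lem:cross}. This gives
\[
 \DD^2+2c_\alpha\int_{-\infty}^\lambda\ell\,dz\le2\pi\alpha\lambda^2+C\DD\lambda^{-1/2}.
\]
By Young's inequality, $\DD^2+\int_{-\infty}^\lambda\ell\le C(\alpha\lambda^2+\lambda^{-1})$. Taking $\lambda=\Lambda$ and $\lambda=k\Lambda$ proves the first two bounds. For the third, the monotonicity of $A$ gives
\[
 2\sqrt{\pi A(k\Lambda)}\le\Lambda^{-1}\int_{k\Lambda}^{(k+1)\Lambda}\ell\,dz\le C_k\Lambda^{-2}.\qedhere
\]
\end{proof}

Since we assume no symmetry, we must also show that the cross-sections stay near the axis.

\begin{lemma}[Horizontal localization]\label{lem:moment}
If $1\le k\le\Lambda$, then $\int_{\omega_{k\Lambda}}|x|^2dx\le C_k\Lambda^{-3}$.
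\end{lemma}

\begin{proof}
The function $\psi:=(|x|-2\alpha z)_+^2$ has bounded support in $\overline\Omega$, because $v$ is bounded. It is homogeneous of degree two and satisfies $|\nabla\psi|^2\le20\psi$. By \eqref{eq:I},
\[
 5\int_\Omega\psi\le\DD\Bigl(20\int_\Omega\psi\Bigr)^{1/2},\qquad\text{so}\quad\int_\Omega\psi\le\DD^2\le C\Lambda^{-1}.
\]
The cylinder $\omega_{k\Lambda}\times(\Lambda^2,2\Lambda^2)$ lies in $\Omega$, and $\psi\ge(|x|-4/\Lambda)_+^2$ on it. Hence
\[
 \int_{\omega_{k\Lambda}}(|x|-4/\Lambda)_+^2\,dx\le C\Lambda^{-3}.
\]
The lemma follows from this and the bound $A(k\Lambda)\le C_k\Lambda^{-4}$.
\end{proof}

\subsection{The limiting inequality}

\begin{proof}[Proof of Theorem~\ref{t:steep}]
Suppose that profiles exist for a sequence $\alpha\to0$. Rescale by setting
\[
 \tilde A(\zeta):=\Lambda^4A(\Lambda\zeta),\qquad \tilde V(\zeta):=\Lambda^3V(\Lambda\zeta),\qquad \tilde\ell(\zeta):=\Lambda^2\ell(\Lambda\zeta).
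\]
By Lemmas~\ref{lem:cross} and~\ref{lem:slender}, for $k\ge1$,
\begin{equation}\label{eq:resc}
 \tilde A(k)+\int_{-\infty}^k\tilde\ell\,d\zeta\le C_k,\qquad
 \tilde\ell\ge2\sqrt{\pi\tilde A},\qquad
 \int_1^\infty\bigl|\sqrt{\tilde A}-\sqrt\pi\,\zeta\bigr|\,d\zeta\le C .
\end{equation}

Let $\varphi\in C_c^\infty((-k,k))$ and $\phi(z):=\varphi(z/\Lambda)$. We apply \eqref{eq:II} to the divergence-free field
\[
 Y=\bigl(-\tfrac12\phi'(z)x,\ \phi(z)\bigr).
\]
Write $n=(n_x,n_z)$. Since $\dv_\Sigma Y=-n\cdot DY\,n$, the identity reads
\[
 \int_\Sigma\Bigl(\tfrac12\phi'|n_x|^2-\phi'n_z^2+\tfrac12\phi''n_z\,x\cdot n_x\Bigr)dS
 =\int\phi J\,dz-\tfrac12\int_\Omega\phi'\,x\cdot\nabla_xp .
\]
We have $|n_z|\,dS=dx$ and
\[
 |n_x|^2dS=\frac{|\nabla u|^2}{\sqrt{1+|\nabla u|^2}}\,dx,\qquad
 0\le|\nabla u|-\frac{|\nabla u|^2}{\sqrt{1+|\nabla u|^2}}\le1 .
\]
The coarea formula and Lemmas~\ref{lem:slender} and~\ref{lem:moment} therefore give
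\begin{align*}
 \Bigl|\tfrac12\int\phi'\ell\,dz-\int\phi J\,dz\Bigr|
 &\le C_{\varphi,k}\Bigl[\frac{A(k\Lambda)}{\Lambda}+\frac1{\Lambda^2}\int_{\omega_{k\Lambda}}|x|\,dx
 +\frac{\DD}{\Lambda}\Bigl(\Lambda\int_{\omega_{k\Lambda}}|x|^2dx\Bigr)^{1/2}\Bigr]\\
 &\le C_{\varphi,k}\Lambda^{-5/2}.
\end{align*}
Multiplying by $\Lambda^2$ and using \eqref{eq:J}, we arrive at
\begin{equation}\label{eq:approx}
 \tfrac12\int\varphi'\tilde\ell\,d\zeta=\int\varphi\,(3\tilde V-\zeta\tilde A)\,d\zeta+O(\Lambda^{-1/2}).
\end{equation}

By \eqref{eq:resc} and Helly's theorem, we can pass to a subsequence along which the monotone functions $\tilde A$ converge pointwise to a locally bounded function $A_\infty$. We may also assume that $\tilde\ell\,d\zeta$ converges vaguely to a measure $m$. Then
\[
 m\ge2\sqrt{\pi A_\infty}\,d\zeta,\qquad m((-\infty,1))<\infty .
\]
Since $\tilde V\ge0$, \eqref{eq:approx} with $\varphi\ge0$ yields $m'\le2\zeta_+A_\infty$ in distributions. Hence
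\[
 b(\zeta):=m-2\int_0^{\zeta_+}sA_\infty(s)\,ds
\]
is represented by a nonincreasing function. On $(-\infty,0)$ it is also nonnegative and integrable, so it vanishes there. Thus $b\le0$ almost everywhere, and
\[
 \sqrt{\pi A_\infty(\zeta)}\le\int_0^\zeta sA_\infty(s)\,ds\qquad\text{for almost every }\zeta>0 .
\]
As $A_\infty$ is locally bounded, Gr\"onwall's lemma applied to $\sqrt{A_\infty}$ gives $A_\infty=0$. By Fatou's lemma, this contradicts the last bound in \eqref{eq:resc}. The statement about $\mathfrak B_{-|x|}$ now follows from Theorem~\ref{t:branch}.
\end{proof}

\section{Lipschitz cones in every dimension}\label{s:lip}

A cone with edges falls outside the energy framework above, so we work with the spaces $C^{j,\gamma}$ of bounded H\"older functions on $\R^d$. In this section $G(U)f$ is the conormal derivative of the unique bounded harmonic extension of $f$. Constants depend only on $d$ and $\gamma$.

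\begin{lemma}[H\"older estimates for the Dirichlet--Neumann operator]\label{lem:holder}
If $\|\nabla U_1\|_{C^\gamma}$ and $\|\nabla U_2\|_{C^\gamma}$ are small enough, then
\begin{align*}
 \|G(U_1)f\|_{C^\gamma}&\le C\|f\|_{C^{1,\gamma}},\\
 \|(G(U_1)-G(U_2))f\|_{C^\gamma}&\le C\|\nabla(U_1-U_2)\|_{C^\gamma}\|f\|_{C^{1,\gamma}} .
\end{align*}
\end{lemma}

\begin{proof}
For vector fields on the lower half-space, define the Morrey norm
\[
 \|H\|_*^2:=\sup_{x_0\in\R^d,\ R\ge1}R^{-d}\int_{B_R^-(x_0,0)}|H|^2 .
\]
Let $\mathsf A_i=\mathsf A_{\nabla U_i}$, and let $\phi_i$ be the extensions of $f$ in sheared coordinates. Then $|\phi_i|\le\|f\|_{L^\infty}$, and $G(U_i)f$ is the trace of $e_{d+1}\cdot\mathsf A_i\nabla\phi_i$. Let $\chi$ be a cutoff with $\chi(0)=1$. Caccioppoli's inequality for $\phi_i-f(x)\chi(y)$, and the boundary Schauder estimate \cite[Section 8.11]{GT}, give
\begin{equation}\label{eq:ext}
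 \|\nabla\phi_i\|_*+\|\nabla\phi_i\|_{C^\gamma(\{-2\le y\le0\})}\le C\|f\|_{C^{1,\gamma}} .
\end{equation}
This proves the first bound.

We claim that $\|\nabla\psi\|_*\le C\|H\|_*$ whenever $\Delta\psi=\dv H$, $\psi|_{y=0}=0$, and both norms are finite. Extend $\psi$ oddly, and reflect $H$ accordingly. On a ball $B_R$ centered on $\{y=0\}$, with $R\ge1$, consider the singular integral $\nabla\Delta^{-1}\dv H$. The contribution of $H\mathbf 1_{B_{2R}}$ has $L^2$ norm at most $CR^{d/2}\|H\|_*$. The remaining part is bounded pointwise by
\[
 C\sum_{k\ge1}(2^kR)^{-1/2}\|H\|_*\le CR^{-1/2}\|H\|_* .
\]
So this singular integral satisfies the claimed bound. Its difference from $\nabla\psi$ is harmonic, with averages over large balls tending to zero, and therefore vanishes. This proves the claim.

The difference $\psi=\phi_1-\phi_2$ vanishes on $\{y=0\}$ and solves
\[
 \dv(\mathsf A_1\nabla\psi)=\dv H,\qquad H:=(\mathsf A_2-\mathsf A_1)\nabla\phi_2 .
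\]
Apply the claim with the datum $H+(I-\mathsf A_1)\nabla\psi$. Since $\mathsf A_1-I$ is small, we get $\|\nabla\psi\|_*\le C\|H\|_*$. The boundary Schauder estimate and \eqref{eq:ext} then give
\[
 \|\nabla\psi\|_{C^\gamma(\{-1\le y\le0\})}\le C\|\nabla(U_1-U_2)\|_{C^\gamma}\|f\|_{C^{1,\gamma}},
\]
and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lip}]
We first show that \eqref{eq:inverse} defines a bounded map from $C^\gamma$ to $C^{3,\gamma}$. Clearly $\|\mathcal L^{-1}f\|_{L^\infty}\le C\|f\|_{L^\infty}$. For $0<t\le1$ we have $\|f(\cdot/t)\|_{C^\gamma}\le t^{-\gamma}\|f\|_{C^\gamma}$. So the Littlewood--Paley blocks at frequency $2^j\ge1$ satisfy
\[
 \|\Delta_j\mathcal L^{-1}f\|_{L^\infty}
 \le C2^{-j\gamma}\|f\|_{C^\gamma}\int_0^1e^{-c(1-t^3)2^{3j}}t^{-\gamma}\,dt
 \le C2^{-j(3+\gamma)}\|f\|_{C^\gamma},
\]
as required.

Equation \eqref{eq:profile} can be written as $\mathcal LU=\mathscr F(U)$, where
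\[
 \mathscr F(U):=\bigl(G(0)-G(U)\bigr)\kappa(U)-G(0)\bigl(\Delta U+\kappa(U)\bigr).
\]
We have $\mathscr F(0)=0$, and $\Delta U+\kappa(U)$ is the divergence of a smooth function of $\nabla U$ vanishing to third order. By Lemma~\ref{lem:holder}, if $\|\nabla U_i\|_{C^{2,\gamma}}\le\rho$ with $\rho$ small, then
\[
 \|\mathscr F(U_1)-\mathscr F(U_2)\|_{C^\gamma}\le C\rho\,\|\nabla(U_1-U_2)\|_{C^{2,\gamma}} .
\]
In view of \eqref{eq:uPsi}, for small $\delta$ the map $w\mapsto\mathcal L^{-1}\mathscr F(u_\Psi+w)$ is a contraction on a ball of radius $C\|\nabla\Psi\|_{L^\infty}^2$ in $C^{3,\gamma}$. Its fixed point gives a solution $U=u_\Psi+w$ of \eqref{eq:profile}. The Schauder iteration in the proof of Lemma~\ref{lem:structure} shows that $U$ is smooth. Finally, $U-\Psi$ is bounded, and
\[
 \|\eta(t)-\Psi\|_{L^\infty}=(3\sigma t/\mu)^{1/3}\|U-\Psi\|_{L^\infty}.\qedhere
\]
\end{proof}

\end{document}
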